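# Enveloping operads, tameness and the monoid axiom

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that, in positive arities, the enveloping operad of an algebra with cofibrant underlying object over a cofibrant operad is again a cofibrant operad, and that the construction satisfies a pushout-product axiom in its two variables. We then identify the exact class of operads whose enveloping operads are Σ-cofibrant (or well-pointed) after every change of base. These *tame* operads are admissible under the monoid axiom, and their algebras are relatively left proper. Both applications have converses.

# 1 Introduction

In characteristic zero, the Poincaré–Birkhoff–Witt theorem implies that the universal enveloping algebra of a dg Lie algebra can be computed without resolving the Lie algebra. For an algebra $A$ over a general operad $\mathcal O$, the corresponding object is the *enveloping operad* $\mathcal O_A$, and usually something must be resolved.

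The main theorem of Carmona [Car, §3.3] says that it is enough to resolve the operad. If $\mathcal O$ is cofibrant and $A$ has cofibrant underlying object, then $\mathcal O_A$ is well-pointed, a condition on its underlying collection, and it is homotopy invariant in both variables. This holds for colored symmetric operads in any cofibrantly generated symmetric monoidal model category $\mathcal V$.

In the same generality, we strengthen the conclusion and determine how far the hypotheses can be relaxed. Write $\mathcal O_A^+$ for the part of $\mathcal O_A$ in positive arities.

- **Cofibrancy (3.1–3.3).** The functor $\mathcal O\mapsto\mathcal O_A^+$ has an explicit right adjoint and turns each $n$-ary cell into $2^n-1$ cells. Hence, under Carmona's hypotheses, $\mathcal O_A^+$ is cofibrant *as an operad*. A pushout-product axiom holds in $(\mathcal O,A)$.
- **The exact class of operads (3.6, 3.8).** Carmona's cofibrancy conclusion holds after every change of base if and only if certain right $\mathcal O$-modules are cofibrant. We call such operads *tame*. Cofibrant operads are tame, and homotopy invariance extends to all tame operads.
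- **Admissibility (4.2–4.5).** Under the monoid axiom, all tame operads are admissible. For cofibrant operads this is an assertion of Spitzweck whose proof was found to have a gap. The converse holds if the unit is cofibrant and equivalences are closed under transfinite composition. It fails without the last condition.
- **Left properness (4.6, 4.7, 4.10).** Algebras over tame operads are relatively left proper, with no extra unit axiom. For connected Σ-cofibrant operads in sets or vector spaces, left properness is *equivalent* to tameness. In characteristic zero it is equivalent to the PBW property.

**Relation to other work.** The predecessors of Carmona's theorem are due to Fresse [Fre, §17.4], for dg operads, and Muro [Mur], for nonsymmetric operads. We use Fresse's description of enveloping operads through right modules. The word "tame" is borrowed from Batanin–Berger [BB], whose notion for polynomial monads we extend to enriched operads. Detailed comparisons close §3 and each subsection of §4.

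**Organization of the paper.** Section 2 fixes conventions, §3 analyzes enveloping operads, and §4 contains the applications. Two auxiliary lemmas are proved in Appendix A.

# 2 Preliminaries

Throughout, $\mathcal V$ is a cofibrantly generated closed symmetric monoidal model category with unit $\mathbb I$. "Equivalence" means weak equivalence. Operads are symmetric and have a fixed set of colors $C$. The initial operad is $\mathcal I$, and $\mathcal F$ is the free operad functor.

For a finite family of colors $\underline c=(c_k)_{k\in K}$ we put $A^{\underline c}=\bigotimes_kA(c_k)$ and $j^{\square\underline c}=\square_k\,j(c_k)$. Concatenation of families is $\boxplus$. An algebra is *fgt-cofibrant* if its components are cofibrant in $\mathcal V$.

**Cells.** Let $\mathrm{Sat}(L)$ be the class of retracts of transfinite composites of pushouts of maps in $L$. A natural transformation $\tau\colon F\to G$ assigns to $u\colon X\to Y$ the *corner map* $\hat\tau(u)\colon FY\amalg_{FX}GX\to GY$. If $F$ and $G$ are cocontinuous, the usual pasting of pushouts gives

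$$u\in \mathrm{Sat}(L)\ \Longrightarrow\ \hat\tau(u)\in\mathrm{Sat}(\hat\tau L).\tag{2.1}$$

For a corolla $\gamma=(\underline c;d)$, let $Z\langle\gamma\rangle$ be the free collection on the object $Z$ placed at $\gamma$. Let $i$ range over the cofibrations of $\mathcal V$.

- The *Σ-cofibrations* form the class $\mathrm{Sat}\{i\langle\gamma\rangle\}$.
- The *cofibrations of operads* form the class $\mathrm{Sat}\{\mathcal F(i\langle\gamma\rangle)\}$. Using only acyclic $i$, we get the *anodyne* maps.
- The *cofibrations of algebras* form the class $\mathrm{Sat}\{\mathcal O\circ j\}$, with $j$ a cofibration in $\mathcal V^C$.

These agree with the classes defined by lifting properties whenever the small object argument applies.

**Definition 2.1.** Let $\mathcal Z$ be either the collection $\mathcal I$ or, provided $\mathbb I$ is cofibrant, the initial collection. An operad $\mathcal O$ is *Σ-good* if $\mathcal Z\to\mathcal O$ is a Σ-cofibration.

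Thus Σ-good means well-pointed for the first choice and Σ-cofibrant for the second. We fix a choice; all results hold for both.

**Definition 2.2.** An object $X$ is *⊗-cofibrant* if $X\otimes-$ is left Quillen. A map $f$ between such objects is a *⊗-equivalence* if $f\otimes Z$ is an equivalence for all cofibrant $Z$.

**Lemma 2.3.**

1. *Cofibrant objects and $\mathbb I$ are ⊗-cofibrant. So is the target of a cofibration with ⊗-cofibrant source.*
2. *Both classes of Definition 2.2 are closed under coproducts and finite tensor products.*
3. *Equivalences between cofibrant objects are ⊗-equivalences. So are the components of an equivalence between Σ-good operads.*

*Proof.* For $f\colon X\to Y$, the map $Y\otimes j$ is a pushout of $X\otimes j$ followed by $f\square j$. This gives (1). Equivalences between cofibrant objects are stable under coproducts and under tensoring with ⊗-cofibrant objects, which gives (2). For (3), apply Ken Brown's lemma to $-\otimes Z$. For the components $\mathcal O(c;c)$ of well-pointed operads, regard it as a left Quillen functor $\mathbb I{\downarrow}\mathcal V\to Z{\downarrow}\mathcal V$, as in [BM2, Proposition 2.7]. ∎

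**Enveloping operads and right modules.** A map $\mathcal O_A\to\mathcal Q$ is the same as an operad map $\phi\colon\mathcal O\to\mathcal Q$ together with an algebra map from $A$ to the constants of $\mathcal Q$. The constants of $\mathcal O_A$ are $A$ itself [BM2, §1], [Car, §3.1].

Let $\mathbb P_{\mathcal O}$ be the $\mathcal V$-category of finite families of colors with

$$\mathbb P_{\mathcal O}(\underline b,\underline a)=\coprod_{u}\bigotimes_k\mathcal O(\underline b|_{u^{-1}(k)};a_k),$$

where $u$ runs over maps between the indexing sets. *Right modules* are $\mathcal V$-presheaves on $\mathbb P_{\mathcal O}$. They form a closed symmetric monoidal category $\mathcal R_{\mathcal O}$, in which the representables satisfy $h_{\underline a}\otimes h_{\underline b}=h_{\underline a\boxplus\underline b}$.

If $\mathcal O$ is Σ-good, the hom-objects of $\mathbb P_{\mathcal O}$ are ⊗-cofibrant. Then $\mathcal R_{\mathcal O}$ has the projective model structure, generated by maps $i\otimes h_{\underline a}$, and cofibrations are objectwise cofibrations. The pushout-product axiom is checked on generators and the unit axiom objectwise. Each $h_{\underline a}$ is ⊗-cofibrant, and $-\otimes h_\varnothing\colon\mathcal V\to\mathcal R_{\mathcal O}$ is symmetric monoidal and left Quillen.

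Let $F\colon\mathcal V\to\mathcal W$ be a cocontinuous strong symmetric monoidal functor, and let $A$ be an $F\mathcal O$-algebra. The functor $\mathrm{ev}_A(M)=\int^{\underline a}FM(\underline a)\otimes A^{\underline a}$ is cocontinuous and sends $X\otimes h_{\underline a}$ to $FX\otimes A^{\underline a}$. The coequalizer defining the enveloping operad [Car, Proposition 3.12] reads

$$(F\mathcal O)_A(\underline c;d)=\mathrm{ev}_A\,\mathcal O[\underline c;d],\qquad\text{where}\quad \mathcal O[\underline c;d](\underline a)=\mathcal O(\underline c\boxplus\underline a;d).\tag{2.2}$$

The modules $H(c)=h_c$ form an $\mathcal O$-algebra in $\mathcal R_{\mathcal O}$, and $\mathrm{ev}_H$ is the identity. So $\mathcal O_H(\underline c;d)=\mathcal O[\underline c;d]$.

We also use the standard filtration of a cell attachment.

**Proposition 2.4** ([WY, Proposition 4.3.17], [Car, Lemma 3.23]). *Let $A\to A[j]$ be a pushout of $\mathcal O\circ j$. Then $A(d)\to A[j](d)$ is, naturally in $A$, the composite of a sequence whose $t$-th map ($t\ge1$) is a pushout of $\lambda_t(\mathcal O_A,j)$. Here, for a collection $E$,*

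$$\lambda_t(E,j)=\coprod_{[\underline c],\ |\underline c|=t}E(\underline c;d)\otimes_{\mathrm{Aut}(\underline c)}j^{\square\underline c}.$$

# 3 Enveloping operads

## 3.1 A right adjoint

Let $\mathcal O^+$ be obtained from $\mathcal O$ by replacing its constants with initial objects. This is right adjoint to the inclusion of the category $\mathtt{Opd}^+$ of constant-free operads, so $\mathtt{Opd}^+$ is closed under colimits in $\mathtt{Opd}$.

For $A\in\mathcal V^C$, $\mathcal Q\in\mathtt{Opd}^+$ and $\underline c=(c_k)_{k\in K}$, put

$$\mathcal E(A,\mathcal Q)(\underline c;d)=\underline{\mathrm{Hom}}(A^{\underline c},A(d))\times\prod_{\varnothing\ne S\subseteq K}\underline{\mathrm{Hom}}\big(A^{\underline c|_{K\setminus S}},\mathcal Q(\underline c|_S;d)\big).$$

We write an element as $e=(e_S)_{S\subseteq K}$. Every variable occurs exactly once in the formulas below, so they define morphisms of $\mathcal V$.

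Suppose that $e'$ has inputs $L$, and let $k\in K$, $S\subseteq K\setminus\{k\}$ and $T\subseteq L$. Set

$$(e\circ_ke')_{S\sqcup T}(x,y)=\begin{cases}e_S\big(x,e'_\varnothing(y)\big)&\text{if }T=\varnothing,\\ e_{S\cup\{k\}}(x)\circ_ke'_T(y)&\text{if }T\neq\varnothing.\end{cases}\tag{3.1}$$

The identity at $c$ is $(\mathrm{id}_{A(c)},\mathrm{id}_c)$. Unitality and equivariance are immediate.

For associativity, take a tree decorated by elements of $\mathcal E(A,\mathcal Q)$ and a set $S$ of leaves. Mark the edges on the paths from $S$ to the root. In whatever order the edges are contracted, (3.1) evaluates the unmarked subtrees in $A$, feeds the results to the marked vertices, and composes the resulting operations in $\mathcal Q$. Thus $\mathcal E(A,\mathcal Q)$ is an operad, and $e\mapsto e_\varnothing$ maps it to $\mathrm{End}_A$.

**Proposition 3.1.** *For every $A\in\mathcal V^C$, the functor*

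$$\mathtt{Opd}{\downarrow}\mathrm{End}_A\longrightarrow\mathtt{Opd}^+,\qquad\mathcal O\longmapsto\mathcal O_A^+,$$

*is left adjoint to $\mathcal E(A,-)$.*

*Proof.* The constants of $\mathcal E=\mathcal E(A,\mathcal Q)$ are $A$, and $\mathcal E$ acts on them through $\mathrm{End}_A$. By the universal property of $\mathcal O_A$, maps $\mathcal O\to\mathcal E$ over $\mathrm{End}_A$ correspond to maps $\theta\colon\mathcal O_A\to\mathcal E$ that are the identity on constants.

The top components $e\mapsto e_K$ define an operad map $\mathcal E^+\to\mathcal Q$. So $\theta$ determines $\psi\colon\mathcal O_A^+\to\mathcal Q$. Let $r(x)$ denote the result of inserting constants $x$ into the inputs of $r$ outside $S$. Since $\theta$ commutes with such insertions, the first line of (3.1) gives

$$\theta(r)_\varnothing(x)=r(x),\qquad\theta(r)_S(x)=\psi(r(x))\quad(S\neq\varnothing).\tag{3.2}$$

Hence $\psi$ determines $\theta$.

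Conversely, for any $\psi$ the formulas (3.2) preserve identities and symmetries. They preserve compositions because $(r\circ_kr')(x,y)$ equals $r(x,r'(y))$ when $T=\varnothing$, and equals the composite $r(x)\circ_kr'(y)$ in $\mathcal O_A^+$ when $T\ne\varnothing$. ∎

**Corollary 3.2.** *For $\gamma=(\underline c;d)$ and any $\mathcal F(Z\langle\gamma\rangle)$-algebra $A$, there is an isomorphism of operads, natural in $Z$ and $A$,*

$$\mathcal F(Z\langle\gamma\rangle)_A^+\cong\mathcal F\Big(\coprod_{\varnothing\neq S\subseteq K}\big(Z\otimes A^{\underline c|_{K\setminus S}}\big)\langle\underline c|_S;d\rangle\Big).$$

*Proof.* Maps from either side to $\mathcal Q$ are maps $Z\to\mathcal E(A,\mathcal Q)(\gamma)$ with prescribed first component. By (3.2), the generator $z\otimes x$ corresponds to $z(x)$. This shows naturality. ∎

## 3.2 Cofibrancy

**Theorem 3.3.** *Let $\phi\colon\mathcal O\to\mathcal P$ be a cofibration of operads, and let $A$ be a $\mathcal P$-algebra with ⊗-cofibrant components.*

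1. *The map $\mathcal O_A^+\to\mathcal P_A^+$ is a cofibration of operads, anodyne if $\phi$ is. In particular, $\mathcal P_A^+$ is a cofibrant operad if $\mathcal P$ is.*
2. *Let $f\colon A\to B$ be a map of $\mathcal P$-algebras that is a cofibration in $\mathcal V^C$. Then*
$$\mathcal P_A^+\amalg_{\mathcal O_A^+}\mathcal O_B^+\longrightarrow\mathcal P_B^+$$
*is a cofibration of operads. It is anodyne if $\phi$ is anodyne or $f$ is acyclic.*

*Proof.* A presentation of $\phi$ as a retract of a relative cell complex lives in $\mathtt{Opd}{\downarrow}\mathcal P$. On that category, $(-)_A^+$ and $(-)_B^+$ are cocontinuous by Proposition 3.1. So, using (2.1) for the second claim, we may assume $\phi=\mathcal F(i\langle\gamma\rangle)$.

By Corollary 3.2, the map in (1) is then free on the maps $i\otimes A^{\underline c|_{K\setminus S}}$. These are cofibrations, acyclic if $i$ is.

The map in (2) is free on the maps $i\,\square\bigotimes_{k\notin S}f(c_k)$. The components of $B$ are ⊗-cofibrant by Lemma 2.3. Changing one factor at a time shows that $\bigotimes_{k\notin S}f(c_k)$ is a cofibration, acyclic if $f$ is. The pushout-product axiom finishes the proof. ∎

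*Remark* 3.4. The hypothesis on $A$ is necessary. Let $\gamma=(a,b;c)$ have distinct colors, let $A(a)=X$, and let the other components be initial. For $\phi=\mathcal F(i\langle\gamma\rangle)$, the map in (1) is free on $i\langle\gamma\rangle\amalg(i\otimes X)\langle b;c\rangle$. Lifting against operads with no composable non-identity operations shows that (1) forces $X$ to be ⊗-cofibrant.

## 3.3 Tame operads and homotopy invariance

**Definition 3.5.** An operad $\mathcal O$ is *tame* if it is Σ-good and $\mathcal O_H^+$ is a Σ-good operad in $\mathcal R_{\mathcal O}$. The second condition says that

$$\big(\mathcal Z\otimes h_\varnothing\to\mathcal O[-]^+\big)\in\mathrm{Sat}\{(i\otimes h_{\underline a})\langle\gamma\rangle\}.$$

Applying $\mathrm{ev}_A$ and (2.2), we get, for tame $\mathcal O$ and an *arbitrary* algebra $A$,

$$(\mathcal Z\to\mathcal O_A^+)\in\mathrm{Sat}\{(i\otimes A^{\underline a})\langle\gamma\rangle\}.\tag{3.3}$$

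**Theorem 3.6.**

1. *A Σ-good operad $\mathcal O$ is tame if and only if $(F\mathcal O)_A^+$ is Σ-good for every symmetric monoidal left Quillen functor $F\colon\mathcal V\to\mathcal W$ into a cofibrantly generated symmetric monoidal model category, and every $F\mathcal O$-algebra $A$ with ⊗-cofibrant components.*
2. *The target of a cofibration with tame source is tame. In particular, cofibrant operads are tame.*

*Proof.* (1) If $\mathcal O$ is tame, the analogue of (3.3) in $\mathcal W$ has cells $(Fi\otimes A^{\underline a})\langle\gamma\rangle$, which are Σ-cofibrations. For the converse, take $\mathcal W=\mathcal R_{\mathcal O}$ and $A=H$.

(2) Let $\mathcal O\to\mathcal P$ be a cofibration with $\mathcal O$ tame. By Lemma A.1, $\mathcal P$ is Σ-good. We work in $\mathcal R_{\mathcal P}$, with its $\mathcal P$-algebra $H$. Change of base takes cells to cells, so $\mathcal O\to\mathcal P$ is still a cofibration there.

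Now $\mathcal O_H^+$ is Σ-good by (1), and $\mathcal O_H^+\to\mathcal P_H^+$ is a cofibration by Theorem 3.3. Lemma A.1 shows that $\mathcal P_H^+$ is Σ-good. Finally, $\mathcal I$ is tame because $\mathcal I_H^+=\mathcal I$. ∎

*Example* 3.7. Let $\mathbb I$ be cofibrant and $\mathcal Z$ initial. Let $\mathcal O$ be a Σ-free operad in sets such that each $\mathcal O[\underline c;d]$ is a coproduct of modules $\mathrm{Aut}(\underline c)\cdot h_{\underline a}$. Its image in $\mathcal V$ is tame.

The condition says that the category of elements of each $\mathcal O[\underline c;d]/\mathrm{Aut}(\underline c)$ has a terminal object in every component. This is tameness of the associated polynomial monad in the sense of [BB]. For example, for the operad of monoids the $n$-th shifted module is $\Sigma_n\cdot h_{n+1}$.

**Theorem 3.8.** *Let $\phi\colon\mathcal O\to\mathcal P$ be an equivalence of tame operads. Let $A$ and $B$ be fgt-cofibrant algebras over $\mathcal O$ and $\mathcal P$, and let $A\to\phi^*B$ be an equivalence. Then $\mathcal O_A\to\mathcal P_B$ is an equivalence of Σ-good operads.*

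*Proof.* Both operads are Σ-good by (3.3), and the claim in arity zero is the hypothesis. Fix $(\underline c;d)$ with $\underline c\neq\varnothing$. Put $M=\mathcal O[\underline c;d]$, $M'=\mathcal P[\underline c;d]$ and $M_0=\mathcal Z(\underline c;d)\otimes h_\varnothing$. By tameness, $M$ and $M'$ are cofibrant under $M_0$.

Lemma A.2, applied to $A^{\underline a}\to B^{\underline a}$, shows that $\mathrm{ev}_AM\to\mathrm{ev}_{\phi^*B}M$ is an equivalence.

Let $\phi_!\colon\mathcal R_{\mathcal O}\to\mathcal R_{\mathcal P}$ be left adjoint to restriction. By Lemma 2.3, we may apply Lemma A.2 to $\mathbb P_{\mathcal O}(\underline b,-)\to\mathbb P_{\mathcal P}(\underline b,-)$ for each $\underline b$. It shows that $M\to\phi^*\phi_!M$ is an equivalence.

The composite $M\to\phi^*\phi_!M\to\phi^*M'$ consists of components of $\phi$. Hence $\phi_!M\to M'$ is an equivalence between cofibrant objects of $M_0{\downarrow}\mathcal R_{\mathcal P}$. The left Quillen functor $\mathrm{ev}_B$ preserves it, and $\mathrm{ev}_B\phi_!=\mathrm{ev}_{\phi^*B}$. Conclude by (2.2). ∎

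**Related work:** Theorems 3.3, 3.6 and 3.8 contain part (ii) of each of [Car, Propositions 3.34, 3.38, 3.40]. The operad $\mathcal E(A,\mathcal Q)$ is an all-arity, non-additive relative of the linear endomorphism operad of Berger–Moerdijk [BM2, Remark 1.2]. The principle that cofibrant right modules define homotopy invariant functors is due to Fresse [Fre, Chapter 15]. For quasi-free dg operads, cobar descriptions of enveloping algebras are familiar; see [Kho]. We have not found the adjunction 3.1 or Theorem 3.3 in the literature.

# 4 Applications

## 4.1 Admissibility

An operad is *admissible* if its algebras carry the model structure transferred from $\mathcal V^C$. In this subsection we assume that the free maps on the generating cofibrations and acyclic cofibrations permit the small object argument. This is automatic if $\mathcal V$ is combinatorial.

The *monoid axiom* [SS] asks that $\mathrm{Sat}\{Z\otimes j\}$ consist of equivalences, where $Z$ is arbitrary and $j$ is an acyclic cofibration.

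**Lemma 4.1.** *Let $\mathcal O$ be tame and $A$ any algebra. Then $\lambda_t(\mathcal O_A,j)$, and hence $A(d)\to A[j](d)$, belongs to*

$$\mathrm{Sat}\big(\{j(d)\}\cup\{A^{\underline a}\otimes(i\,\square\,j^{\square\underline c})\}\big),$$

*where $i$ is a cofibration and $\underline c\neq\varnothing$. In particular, these maps are (acyclic) cofibrations if $j$ is one and $A$ is fgt-cofibrant.*

*Proof.* Regard $\lambda_t(-,j)$ as a natural transformation between cocontinuous functors on collections. On $Z\langle\underline c;d\rangle$ with $|\underline c|=t$ it is $Z\otimes j^{\square\underline c}$, because the group acts freely. It vanishes on the other free collections.

By (2.1) and (3.3), its corner map at $\mathcal Z\to\mathcal O_A^+$ lies in the stated class. The map $\lambda_t(\mathcal O_A,j)$ is a pushout of $\lambda_t(\mathcal Z,j)$ followed by this corner map. Finally, $\lambda_t(\mathcal Z,j)$ is $j(d)$ or an identity. ∎

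**Theorem 4.2.** *Every tame operad, and so every cofibrant operad, is admissible if $\mathcal V$ satisfies the monoid axiom. The same holds if $Z\otimes-$ preserves cofibrations for every $Z$.*

*Proof.* By the transfer theorem [Hir, Theorem 11.3.2], it suffices to show that transfinite composites of maps $A\to A[j]$, with $j$ an acyclic cofibration, are equivalences. The forgetful functor preserves such composites, and each $i\square j^{\square\underline c}$ is an acyclic cofibration. So Lemma 4.1 and the monoid axiom give the first claim. Under the second hypothesis, $(A^{\underline a}\otimes i)\square j^{\square\underline c}$ is itself an acyclic cofibration. ∎

Let $\mathcal B=\mathcal F(\mathbb I\langle a,b;c\rangle)$, on three colors. Its algebras are maps $Z\otimes X\to T$.

**Theorem 4.3.** *Suppose that $\mathbb I$ is cofibrant and that equivalences are closed under transfinite composition. The following are equivalent:*

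1. *the monoid axiom holds;*
2. *all tame operads, on all sets of colors, are admissible;*
3. *all cofibrant operads are admissible;*
4. *$\mathcal B$ is admissible.*

*Proof.* Only (4)⇒(1) remains. Let $j\colon X\to Y$ be an acyclic cofibration, and view a map $Z\otimes X\to T$ as a $\mathcal B$-algebra. Attaching $j$ at the color $b$ produces the algebra $(Z,\ Y,\ T\amalg_{Z\otimes X}Z\otimes Y)$. By admissibility, every pushout of $Z\otimes j$ is therefore an equivalence. The hypothesis handles transfinite composites. ∎

*Example* 4.4 (A cofibrant operad that is not admissible). Give $\mathbb Z$-graded vector spaces the following model structure. Equivalences are isomorphisms in degree $0$, cofibrations are isomorphisms in negative degrees, and fibrations are isomorphisms in positive degrees. This is a product of trivial model structures.

Let $\Bbbk_n$ be the line in degree $n$. The generating cofibrations are $0\to\Bbbk_n$ and $\Bbbk_n\to0$ for $n\geq0$, and they are acyclic for $n>0$. So the pushout-product axiom holds and the unit is cofibrant. But $\Bbbk_{-1}\otimes(0\to\Bbbk_1)$ is not an equivalence, so $\mathcal B$ is not admissible.

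*Example* 4.5 (Every operad is admissible, but the monoid axiom fails). Let $N=\{0<1<\dots<\infty\}$ and $Y=\{0<x<y\}$. Define $s\colon N\to N$ by $s(0)=0$, $s(\infty)=\infty$ and $s(n)=n+1$ otherwise. Put $0\cdot n=0$, $x\cdot n=n$ and $y\cdot n=s(n)$. On the complete lattice $\mathcal V=\{0,1\}\times Y\times N\times N$, set

$$(e,p,m,u)\otimes(e',p',m',u')=(ee',\ ep'\vee e'p,\ em'\vee e'm,\ eu'\vee e'u\vee p\cdot m'\vee p'\cdot m).$$

This product is commutative, has unit $(1,0,0,0)$ and preserves joins in each variable. It is associative because triple products from the last three factors vanish.

Take the product of the following model structures. Identities belong to every class.

| Factor | Equivalences | Cofibrations | Fibrations |
|---|---|---|---|
| $\{0,1\}$ | identities | all | all |
| $Y$ | $x\to y$ | all | all but $x\to y$ |
| first $N$ | all | identities | all |
| second $N$ | maps between finite elements | maps to $\infty$ | all |

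The generating cofibrations are $\varnothing\to\mathbb I$ and maps supported in the second or fourth factor. Any two objects supported in those factors have zero product. So $\mathcal V$ is a combinatorial monoidal model category with cofibrant unit.

For $1\le n<\infty$, tensoring the acyclic cofibration $x\to y$ with $(0,0,n,0)$ gives $n\to n+1$ in the last factor. The composite $1\to\infty$ is not an equivalence, so the monoid axiom fails.

Now let $\rho(e,p,m,u)=(e,\bar p,m,s(u))$, where $\bar0=0$ and $\bar x=\bar y=y$. Then $v\to\rho v$ is a fibrant replacement. Also $\rho v\otimes\rho w\le\rho(v\otimes w)$, because $\bar p\cdot m\le s(p\cdot m)$. Thus $\rho A$ is a fibrant algebra whenever $A$ is an algebra over any operad.

If $A\to A'$ lifts against fibrations of algebras, then $A\le A'\le\rho A$. Equivalence classes are intervals in each factor, so $A\to A'$ is an equivalence. The transfer theorem therefore applies to every operad.

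**Related work:** The monoid-axiom statement for cofibrant operads was asserted in [Spi, Theorem 4.3]. Carmona identified a gap in its proof and obtained admissibility under the second hypothesis of Theorem 4.2 [Car, Remark 4.10, Proposition 4.9]. His Remark 4.11 states that the monoid axiom cannot replace that hypothesis, because of the quotients by symmetric groups. Theorem 4.2 shows that it can: by (3.3), those quotients are taken over free cells. Admissibility under the monoid axiom was known for nonsymmetric operads [Mur] and for tame polynomial monads [BB]. The end of Example 4.5 is a degenerate case of Quillen's path object argument.

## 4.2 Left properness

**Theorem 4.6.** *Let $\mathcal O$ be tame, let $A\to B$ be an equivalence of fgt-cofibrant algebras, and let $A\to A'$ be a cofibration of algebras. Then $A'\to A'\amalg_AB$ is an equivalence of fgt-cofibrant algebras.*

*Proof.* We may assume that $A\to A'$ is a relative cell complex, and we argue by induction. By Lemma 4.1, the two resulting towers consist of cofibrations between cofibrant objects of $\mathcal V^C$. This settles limit stages, and it remains to treat one cell $j\colon X\to Y$.

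Replacing $j$ by its pushout along $X\to A$ changes neither $A[j]$ nor $B[j]$; this is Muro's trick, recalled in [Car, Remark A.9]. So we may assume that $j^{\square\underline c}$ has cofibrant source and target.

Let $T$ be either of these two objects. The functor $E\mapsto E(\underline c;d)\otimes_{\mathrm{Aut}(\underline c)}T$ is left Quillen and sends $\mathcal Z$ to a cofibrant object. By Theorem 3.8, $\mathcal O_A\to\mathcal O_B$ is an equivalence between cofibrant collections under $\mathcal Z$. Ken Brown's lemma now shows that $\lambda_t(\mathcal O_A,j)\to\lambda_t(\mathcal O_B,j)$ is an equivalence between cofibrant objects on sources and on targets.

Both $\lambda_t(\mathcal O_A,j)$ and $\lambda_t(\mathcal O_B,j)$ are cofibrations by Lemma 4.1. Apply the gluing lemma along the filtration of Proposition 2.4, and pass to the colimit. ∎

We now prove a converse that needs no change of base. Call $\mathcal O$ *connected* if it agrees with $\mathcal I$ in arities $0$ and $1$. We consider two settings.

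- **(S)** $\mathcal V$ is simplicial sets, and $\mathcal O$ is a Σ-free operad in sets.
- **(L)** $\mathcal V$ is chain complexes over a field $\Bbbk$, and $\mathcal O$ is an operad in vector spaces with each $\mathcal O(\underline c;d)$ projective over $\Bbbk[\mathrm{Aut}(\underline c)]$. This last condition is automatic in characteristic zero.

A right module in sets or vector spaces is *projective* if it is a retract of a coproduct of representables.

**Theorem 4.7.** *For a connected operad $\mathcal O$ as in* (S) *or* (L)*, the following are equivalent:*

1. *$\mathcal O$ is tame;*
2. *equivalences of algebras are stable under pushout along cofibrations;*
3. *$A\mapsto\mathcal O_A$ preserves all equivalences;*
4. *the unary part of $\mathcal O_A$, that is, the enveloping algebra, preserves all equivalences;*
5. *the right modules $\mathcal O[c;d]$, for single colors $c,d$, are projective.*

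The proof uses two lemmas. In case (S), take $\Bbbk=\mathbb Q$ and write $\Bbbk M$ for the linearization of $M$. In case (L), put $\Bbbk M=M$.

For a linear right module $N$, let $\overline N(\underline a)$ be the quotient of $N(\underline a)$ by everything obtained from lower arities through the action. Let $\mathrm{Tor}_*(N)(\underline a)$ be the left derived functors of this right exact functor.

**Lemma 4.8.** *Let $M=\mathcal O[\underline c;d]$. If $A\mapsto\mathrm{ev}_AM$ preserves equivalences, then $\mathrm{Tor}_1(\Bbbk M)=0$.*

*Proof.* Fix $\underline a=(a_1,\dots,a_k)$. Let $V$ be the linear algebra with basis $x_1,\dots,x_k$, of colors $a_1,\dots,a_k$, on which operations of arity at least two vanish. Grade it by $\mathbb N^k$, giving $x_l$ the $l$-th basis vector as weight. The part of $\mathrm{ev}_VN$ of weight $\mathbf 1=(1,\dots,1)$ is $\overline N(\underline a)$.

Choose a weight-graded resolution $\widetilde V\to V$. In case (L), take a non-negatively graded quasi-free dg algebra, built by killing homogeneous cycles. In case (S), take the simplicial bar resolution.

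Ignoring the differential, or in each simplicial degree, $\widetilde V$ is free on generators $W$ of nonzero weight. So $(\mathrm{ev}_{\widetilde V}N)_{\mathbf 1}$ is a sum of terms

$$N(b_1,\dots,b_r)\otimes W_{S_1}(b_1)\otimes\dots\otimes W_{S_r}(b_r),$$

indexed by partitions $\{S_1,\dots,S_r\}$ of $\{1,\dots,k\}$ and by colors. It is therefore exact in $N$.

For $N=h_{\underline b}$, the Künneth theorem shows that $\mathrm{ev}_{\widetilde V}N=\widetilde V^{\underline b}$ resolves $V^{\underline b}$. Consequently, for all $N$,

$$H_*(\mathrm{ev}_{\widetilde V}N)_{\mathbf 1}=\mathrm{Tor}_*(N)(\underline a).$$

In case (L), the hypothesis gives $\mathrm{ev}_{\widetilde V}M\simeq\mathrm{ev}_VM$. The right side is concentrated in degree zero, and we are done.

In case (S), let $B$ be the algebra in sets consisting of the $x_l$ and one further element $0_c$ of each color. Let all operations of arity at least two take the values $0_c$. The hypothesis, applied to the bar resolution of $B$, says that the bar construction $\mathrm{Bar}(M,\mathcal O,B)$ is homotopy discrete. So $\mathrm{Bar}(\Bbbk M,\Bbbk\mathcal O,\Bbbk B)$ has no higher homology.

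The assignment $x_l\mapsto x_l-0_{a_l}$ is an algebra map $V\to\Bbbk B$, and killing the elements $0_c$ is a retraction. Hence the retract $\mathrm{Bar}(\Bbbk M,\Bbbk\mathcal O,V)=\mathrm{ev}_{\widetilde V}\Bbbk M$ has no higher homology either. ∎

**Lemma 4.9.** *Let $M=\mathcal O[\underline c;d]$ and $G=\mathrm{Aut}(\underline c)$. If $\mathrm{Tor}_1(\Bbbk M)=0$, then, $G$-equivariantly,*

$$M\cong\coprod_{[\underline a]}E(\underline a)\otimes_{\mathrm{Aut}(\underline a)}h_{\underline a},$$

*where $E(\underline a)$ is a free $G\times\mathrm{Aut}(\underline a)$-set in case* (S) *and a projective module over that group in case* (L)*.*

*Proof.* By connectedness, $h_{\underline a}$ vanishes below arity $|\underline a|$, and in that arity it is given by the isomorphisms of families. Suppose that the $E(\underline a)$ have been chosen for $|\underline a|<k$. Suppose also that the corresponding coproduct $P$ maps isomorphically to $M$ in arities below $k$. Consider the exact sequence

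$$0\to K\to\Bbbk P\to\Bbbk M\to Q\to0,$$

and fix $\underline a$ of length $k$.

The modules $K$ and $Q$ vanish below arity $k$, so they have projective resolutions with the same property. On such modules $\overline N(\underline a)=N(\underline a)$. Hence their higher Tor vanishes at $\underline a$, and $\mathrm{Tor}_0(K)(\underline a)=K(\underline a)$. Also $\mathrm{Tor}_*(\Bbbk P)(\underline a)=0$, since $\Bbbk P$ is projective and generated below arity $k$.

The two long exact sequences give

$$K(\underline a)\cong\mathrm{Tor}_1(\Bbbk P/K)(\underline a)\cong\mathrm{Tor}_1(\Bbbk M)(\underline a)=0.$$

Thus $P(\underline a)$ embeds in $M(\underline a)=\mathcal O(\underline c\boxplus\underline a;d)$.

In case (S), let $E(\underline a)$ be the complement, on which $G\times\mathrm{Aut}(\underline a)$ acts freely.

In case (L), each $h_{\underline b}(\underline a)$ is a sum of representations induced from tensor products of components of $\mathcal O$. It is therefore projective over $\mathrm{Aut}(\underline a)$, and so $P(\underline a)$ is projective over $G\times\mathrm{Aut}(\underline a)$. Group algebras of finite groups are self-injective, so $P(\underline a)$ has a complement $E(\underline a)$. This complement is projective because $M(\underline a)$ is.

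In both cases the induction continues. ∎

*Proof of Theorem 4.7.* All objects of $\mathcal V$ are cofibrant, so Theorem 4.6 gives (1)⇒(2).

For (2)⇒(3), let $X$ consist of one generator for each entry of $\underline c$. By (2), the functor $A\mapsto A\amalg(\mathcal O\circ X)=\mathcal O_A\circ X$ preserves equivalences. It splits naturally by multidegree in the generators, and its multilinear summand is $\mathcal O_A(\underline c;-)$. In both settings, a summand of an equivalence is an equivalence.

The implication (3)⇒(4) is trivial, and (4)⇒(5) follows from Lemmas 4.8 and 4.9.

For (5)⇒(1), put $\partial_cN(\underline a)=N(c\boxplus\underline a)$. This functor is cocontinuous. Sorting the summands of $h_{\underline b}(c\boxplus\underline a)$ by the image of $c$ gives

$$\partial_ch_{\underline b}=\coprod_l\mathcal O[c;b_l]\otimes h_{\underline b\setminus b_l}.$$

So $\partial_c$ preserves projectives, and every $\mathcal O[\underline c;d]=\partial_{c_1}\cdots\partial_{c_n}h_d$ is projective. Lemma 4.9 then applies and makes these modules equivariantly cofibrant. For $\mathcal O[c;c]$, the summand with $\underline a=\varnothing$ is the copy of $h_\varnothing$ generated by the identity. Hence $\mathcal O$ is tame for either choice of $\mathcal Z$. ∎

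In characteristic zero, Khoroshkin proved that the enveloping algebras of a one-colored operad have the PBW property if and only if its first shifted module is free [Kho, Theorem 2.4]. Combining his theorem and his examples with Theorem 4.7 gives:

**Corollary 4.10.** *Over a field of characteristic zero, dg algebras over a connected one-colored operad in vector spaces form a left proper model category if and only if the PBW property holds. Thus Lie, pre-Lie and Zinbiel algebras are left proper, while nonunital Poisson, Leibniz and permutative algebras are not.*

*Remark* 4.11. Theorem 4.7 does not extend to arbitrary dg operads. In characteristic zero, let $\mathcal O=\mathcal I\oplus D$, with $D\neq0$ a contractible complex in arity two and zero compositions on $D$. In positive arities, $\mathcal O_A$ differs from $\mathcal I$ by contractible summands, so (3) holds. But the first shifted module has a summand concentrated in arity one. That summand is not projective as a graded module, so $\mathcal O$ is not tame.

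*Example* 4.12. Consider the operad in sets on six colors generated by

$$\alpha\colon(a,a')\to b,\quad\beta\colon(a,a')\to b',\quad g\colon(b,m)\to o,\quad g'\colon(b',m)\to o,$$

subject to $g\circ\alpha=g'\circ\beta$. Here $\mathcal O_A(m;o)$ is the strict pushout of $A(b)\leftarrow A(a)\times A(a')\to A(b')$.

Take $A(m)=A(o)=\varnothing$ and $A(a)\times A(a')=\partial\Delta^1$. The pushout is a circle for $A(b)=A(b')=\Delta^1$, and it becomes a point when these intervals are collapsed. So simplicial $\mathcal O$-algebras are not left proper. Yet the category of elements of $\mathcal O[m;o]$ is a span, and every other nonempty shifted module is representable. All these categories are contractible.

**Related work:** Theorem 4.6 extends [Car, Proposition 4.29] from cofibrant to tame operads and removes its $\mathbb I$-strong unit axiom. The link between conditions (2) and (3) of Theorem 4.7 is in the spirit of [Rez] and [Car, §4.3]. What is new, to our knowledge, is that they force (1) and (5). In setting (S), this is a converse to the left properness theorem of [BB] for connected operads. The characterization of PBW theorems by freeness of right modules is due to Dotsenko–Tamaroff [DT] and Khoroshkin [Kho].

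The monad of Example 4.12 is quasi-tame in the sense of [BDW], since the components of its classifier are simply connected. The example therefore conflicts with the left properness statement [BDW, Theorem 4.25], in the form quoted in [DL, Definition 1.17 and Theorem 1.20]. It does not bear on the admissibility results of [BDW].

# A Miscellanea

The first lemma is classical; compare [BM1, §5] and [Car, Corollary 3.37]. We include the argument for the relative version used above. A *$G$-cofibration* is a projective cofibration in $\mathcal V^G$.

**Lemma A.1.** *A cofibration of operads with Σ-good source is a Σ-cofibration.*

*Proof.* By induction, it suffices to attach one cell $\mathcal F(i\langle\gamma\rangle)$ to a Σ-good operad $\mathcal O$. We use the standard filtration by the number $t\geq1$ of new vertices, recalled in the proof of [Car, Proposition 3.14].

Its layers are coproducts of maps of collections induced from the $\mathrm{Aut}(T)$-equivariant maps $\mathcal O(T)\otimes i^{\square t}$. In the tree $T$, new vertices of shape $\gamma$, with ordered inputs, alternate with old vertices. The root and leaves are attached to old vertices, and $\mathcal O(T)$ is the tensor product of the components of $\mathcal O$ at the old vertices. Induction along a group homomorphism preserves projective cofibrations. So it suffices to show that $\mathcal O(T)\otimes i^{\square t}$ is an $\mathrm{Aut}(T)$-cofibration.

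Let $E_k$ be the tensor product over the old vertices of height $k$. Let $N_k\le\mathrm{Aut}(T)$ be the subgroup fixing the inputs of all lower old vertices. Then $N_k$ fixes each old vertex of height $k$, and $N_k/N_{k+1}$ embeds in the product of the permutation groups of those vertices.

We show by descending induction that $E_k\otimes E_{k+1}\otimes\dots\otimes i^{\square t}$ is an $N_k$-cofibration. For large $k$ the group is trivial and the map is $i^{\square t}$.

In the inductive step, the vertices of shape $(c;c)$ contribute ⊗-cofibrant factors with trivial action, and these preserve $N_k$-cofibrations. If there are no other vertices of height $k$, then $N_k=N_{k+1}$. Otherwise, the other vertices contribute an $N_k/N_{k+1}$-cofibrant object. We conclude with [Car, Lemma 3.32]: for $N\triangleleft G$, the pushout product of a $G/N$-cofibration with a $G$-map that is an $N$-cofibration is a $G$-cofibration. ∎

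**Lemma A.2.** *Let $\mathcal O$ be Σ-good. Let $D\to D'$ be a map of $\mathcal V$-functors $\mathbb P_{\mathcal O}\to\mathcal V$ that is objectwise a ⊗-equivalence of ⊗-cofibrant objects and is invertible at $\varnothing$. Let $M_0\to M$ be a cofibration of right modules, with $M_0$ initial or equal to $h_\varnothing$. Then*

$$M\otimes_{\mathbb P_{\mathcal O}}D\longrightarrow M\otimes_{\mathbb P_{\mathcal O}}D'$$

*is an equivalence.*

*Proof.* A transformation between left Quillen functors is an equivalence on cofibrant objects if and only if its mate is an equivalence on fibrant objects [Hov, Corollary 1.4.4]. Applied to $D(\underline a)\otimes-\to D'(\underline a)\otimes-$, this shows that

$$\underline{\mathrm{Hom}}(D'(\underline a),Z)\to\underline{\mathrm{Hom}}(D(\underline a),Z)$$

is an equivalence for fibrant $Z$.

The two weighted colimits take the same value $T$ on $M_0$. They define left Quillen functors $M_0{\downarrow}\mathcal R_{\mathcal O}\to T{\downarrow}\mathcal V$, and the displayed maps are the components of the mate of the transformation between them. Apply the same criterion in the other direction. ∎

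# References

- [BB] M. Batanin, C. Berger, *Homotopy theory for algebras over polynomial monads*, arXiv:1305.0086.
- [BDW] M. Batanin, F. De Leger, D. White, *Quasi-tame substitudes and the Grothendieck construction*, arXiv:2311.07322.
- [BM1] C. Berger, I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003), 805–831.
- [BM2] C. Berger, I. Moerdijk, *On the derived category of an algebra over an operad*, arXiv:0801.2664.
- [Car] V. Carmona, *Enveloping operads and applications*, arXiv:2407.18190, version of October 2025.
- [DL] F. De Leger, *Polynomial 2-monads and delooping*, arXiv:2605.25222.
- [DT] V. Dotsenko, P. Tamaroff, *Endofunctors and Poincaré–Birkhoff–Witt theorems*, arXiv:1804.06485.
- [Fre] B. Fresse, *Modules over operads and functors*, Lecture Notes in Math. 1967, Springer, 2009.
- [Hir] P. Hirschhorn, *Model categories and their localizations*, AMS, 2003.
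- [Hov] M. Hovey, *Model categories*, AMS, 1999.
- [Kho] A. Khoroshkin, *PBW property for associative universal enveloping algebras over an operad*, arXiv:1807.05873.
- [Mur] F. Muro, *Homotopy theory of non-symmetric operads*, I (arXiv:1101.1634), II (Algebr. Geom. Topol. 14 (2014), 229–281), and *Corrections* (arXiv:1507.06644).
- [Rez] C. Rezk, *Every homotopy theory of simplicial algebras admits a proper model*, Topology Appl. 119 (2002), 65–94.
- [SS] S. Schwede, B. Shipley, *Algebras and modules in monoidal model categories*, Proc. London Math. Soc. 80 (2000), 491–511.
- [Spi] M. Spitzweck, *Operads, algebras and modules in general model categories*, arXiv:math/0101102; numbering as cited in [Car].
- [WY] D. White, D. Yau, *Bousfield localization and algebras over colored operads*, Appl. Categ. Structures 26 (2018), 153–203.
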